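\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Ker}{Ker}

\title{A short proof of the differential Noether normalization lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Pogudin's theorem that a differential algebraic variety of dimension $d$, over a differentially closed field or a ring of formal power series, can be mapped onto the affine $d$-space. The map is explicit: one chooses $d$ differentially independent coordinates and differentiates each of them $N$ times, for any large $N$. The proof is a count of transcendence degrees followed by Hilbert's Nullstellensatz. We also recover the algebraic form of the theorem and its applications to differential equations.

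\emph{MSC2020: 12H05.}
\end{abstract}

\section{Introduction}

By the Noether normalization lemma, an affine variety of dimension $d$ admits a finite, and hence surjective, map to the affine $d$-space. A projection to $d$ independent coordinates need not have this property: the projection of the hyperbola $x_1x_2=1$ to the first axis misses the origin. The classical remedy is a sufficiently general change of coordinates.

For differential algebraic varieties, the extension theorems of Rosenfeld~\cite{rosenfeld} and Kac~\cite{kac} show that the image of such a projection contains a nonempty open set. Pogudin~\cite{pogudin} obtained a surjective map by adapting the classical remedy. He reduces to a hypersurface by Kolchin's primitive element theorem and describes an open part of it by differential reduction and resultants. He then applies two automorphisms, one to control orders and a nonlinear one to make a certain coefficient a scalar. We are not aware of another proof.

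In the differential setting there is an easier remedy. The map $(x_1,x_2)\mapsto x_1'$ sends the hyperbola onto the line, because the constant of integration can be chosen to make $x_1$ invertible. We show that this device always works, and so obtain Pogudin's results in the following explicit form.
\begin{itemize}
\item Let $X$ be a differential algebraic variety of dimension $d>0$ over a ring with sufficiently many points, for example a differentially closed field or $\mathbb{C}[[t]]$. After renumbering the coordinates, $(x_1^{(N)},\ldots,x_d^{(N)})$ maps $X$ onto the affine $d$-space for all large $N$ (Theorem~\ref{th:geom}).
\item Let $A=k\{a_1,\ldots,a_n\}$ be a differential domain with differential transcendence basis $a_1,\ldots,a_d$. For all large $N$, every prime differential ideal of $k\{a_1^{(N)},\ldots,a_d^{(N)}\}$ is the contraction of a prime differential ideal of $A$ (Theorem~\ref{th:alg}).
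\end{itemize}
We take the words ``sufficiently many points'' in the sense in which they are used in the proof in~\cite{pogudin}. The definition printed there is weaker, and under its literal reading the theorem is false (Remarks~\ref{rem:def} and~\ref{rem:counter}). The statements of~\cite{pogudin} about differentially closed fields, power series and prime ideals are not affected.

Both results follow from one lemma, which we prove in full: a localization of $A$ is a polynomial ring in the high derivatives of $a_1,\ldots,a_d$ over a finitely generated algebra. This lemma is not new. It is an explicit form of the structure theorem of Tressl~\cite{tressl} and Trushin~\cite[Statement~5]{trushin}, which serves in~\cite{pogudin} only to show that certain sets are nonempty. Both steps of our proof of it appear in the work of Pavlov, Pogudin and Razmyslov~\cite[Lemma~2 and proof of Lemma~5]{ppr}, which builds on~\cite{grp}. There the high derivatives are sent to zero in order to study differentially simple algebras. Our contribution is the observation that sending them to arbitrary values already proves the normalization lemma, so that none of the constructions of~\cite{pogudin} listed above is needed. Passing from $a_i$ to $a_i^{(N)}$ is also familiar in control theory, as adding integrators to the inputs.

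Sections~\ref{sec:prelim} and~\ref{sec:points} fix the terminology. The lemma is proved in Section~\ref{sec:core}, and the two theorems are deduced in Sections~\ref{sec:geom} and~\ref{sec:alg}. The remaining sections are not needed for these proofs. Section~\ref{sec:series} recovers the invertible change of variables and the convergence statement of~\cite{pogudin}. Section~\ref{sec:remarks} gives an explicit value of $N$ and the counterexample mentioned above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Differential algebra}

Rings are commutative with unity, fields have characteristic zero, and $k$ is a field with one derivation $a\mapsto a'$. The terms ``homomorphism'' and ``finitely generated'' refer to the underlying rings unless the word ``differential'' is added. The transcendence degree of an extension of domains is that of their fraction fields. We write $A_s$ for $A[1/s]$.

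The $k$-algebra generated by $a_1,\ldots,a_n$ and all their derivatives is denoted by $k\{a_1,\ldots,a_n\}$. Elements are \emph{differentially independent} if their derivatives of all orders $j\geqslant0$ are algebraically independent over $k$. If $k\{a_1,\ldots,a_n\}$ is a domain, a maximal differentially independent subset of $\{a_1,\ldots,a_n\}$ is a \emph{differential transcendence basis}. All bases have the same size, the \emph{differential transcendence degree}~\cite[II.9]{kolchin}.

Let $\psi\colon E\to\Omega$ be a homomorphism from a differential ring to a field. By the Leibniz rule, the classical \emph{Taylor homomorphism}
\[
T_\psi\colon E\to\Omega[[t]],\qquad T_\psi(e)=\sum_{j\geqslant0}\psi\bigl(e^{(j)}\bigr)\frac{t^j}{j!},
\]
is a differential homomorphism, where $\Omega[[t]]$ carries the derivation $d/dt$.

\subsection{Differential algebraic geometry}

We follow the conventions of~\cite{pogudin}. Let $R$ be a differential $k$-algebra without zero divisors. A \emph{variety defined over $k$} is the common zero set $X\subset\mathbb{A}^n(R)=R^n$ of some differential polynomials in $k\{x_1,\ldots,x_n\}$. Its \emph{coordinate ring} is the quotient of $k\{x_1,\ldots,x_n\}$ by the ideal of all differential polynomials vanishing on $X$. Points of $X$ correspond to differential $k$-homomorphisms from this ring to $R$.

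The \emph{dimension} of $X$ is the largest differential transcendence degree of the coordinate rings of its irreducible components over $k$; these rings are domains. A \emph{$\mathbb{Q}$-map} is a map given by differential polynomials with rational coefficients.

\section{Differential $k$-algebras with sufficiently many points}\label{sec:points}

\begin{definition}\label{def:points}
Suppose that $R$ is a local ring whose residue field $k_0$ is algebraically closed, and let $\varepsilon\colon R\to k_0$ be the residue map. We say that $R$ has \emph{sufficiently many points} if every differentially finitely generated $R$-algebra that admits an $R$-homomorphism to $k_0$ also admits a differential $R$-homomorphism to $R$.
\end{definition}

\begin{remark}\label{rem:def}
In~\cite[Section~3]{pogudin} this condition is written for $k$-algebras. However, Step~3 of the proof in~\cite[Section~5]{pogudin} applies it to an $R$-algebra and needs the resulting homomorphism to be $R$-linear. Thus Definition~\ref{def:points} is the hypothesis used there. Remark~\ref{rem:counter} shows that the condition for $k$-algebras does not suffice.
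\end{remark}

Both examples considered in~\cite{pogudin} satisfy Definition~\ref{def:points}.

\subsection{Differentially closed fields}\label{ss:closed}

A differentially closed field $K\supset k$ is algebraically closed. By the differential Nullstellensatz, every proper differential ideal of $K\{x_1,\ldots,x_n\}$ has a zero in $K^n$ (see, e.g., \cite[Section~4]{rosen}). So every nonzero differentially finitely generated $K$-algebra has a differential $K$-homomorphism to $K$, and $K$ has sufficiently many points.

\subsection{Power series}\label{ss:series}

Let $k$ be algebraically closed, with underlying field $k_0$. The ring $k_\infty=k_0[[t]]$ is a differential $k$-algebra via $T_{\mathrm{id}}\colon k\to k_\infty$. Let $E$ be a differential $k_\infty$-algebra and $\psi\colon E\to k_0$ a $k_\infty$-homomorphism. On $k_\infty$ the map $T_\psi$ equals $T_\varepsilon$, which is the identity by Taylor's formula. So $T_\psi$ is a differential $k_\infty$-homomorphism, and $k_\infty$ has sufficiently many points.

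\section{Core lemma}\label{sec:core}

In this section $A=k\{a_1,\ldots,a_n\}$ is a differential domain with differential transcendence basis $a_1,\ldots,a_d$, and $a=(a_1,\ldots,a_n)$.

\begin{lemma}\label{lem:core}
There is a nonzero $s\in A$ such that, for every sufficiently large $N$, the ring $A_s$ is a polynomial ring in the variables
\[
a_i^{(j)}\qquad(1\leqslant i\leqslant d,\ j\geqslant N)
\]
over a finitely generated $k$-subalgebra $C_N$.
\end{lemma}

\begin{proof}
\underline{Step 1: $A_s$ is finitely generated over $U=k\{a_1,\ldots,a_d\}$.}
For each $i>d$, choose a nonzero $P_i\in k\{x_1,\ldots,x_d,x_i\}$ of least total degree with $P_i(a)=0$. It involves $x_i$, say to order $h_i$. The polynomial $S_i=\partial P_i/\partial x_i^{(h_i)}$ is nonzero and has smaller degree, so $S_i(a)\neq0$. Put
\[
s=\prod_{i>d}S_i(a),\qquad Z=\{1/s\}\cup\bigl\{a_i^{(j)} : i>d,\ 0\leqslant j\leqslant h_i\bigr\}.
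\]
Differentiating $P_i(a)=0$ gives
\begin{equation}\label{eq:sep}
S_i(a)\,a_i^{(h_i+1)}\in U\bigl[a_i,\ldots,a_i^{(h_i)}\bigr].
\end{equation}
Since $S_i(a)$ is a unit of $U[Z]$, we get $a_i^{(h_i+1)}\in U[Z]$. Then $s'$ and $(1/s)'=-s'/s^2$ also lie in $U[Z]$. So $U[Z]$ is closed under the derivation, and therefore equals $A_s$.

\medskip
\underline{Step 2: Count transcendence degrees.}
For $m\geqslant0$ put
\[
U_m=k\bigl[a_i^{(j)} : i\leqslant d,\ j<m\bigr],\qquad C_m=U_m[Z],\qquad \tau_m=\trdeg_{U_m}C_m .
\]
The rings $U_m$ increase while the finite set $Z$ stays fixed, so $|Z|\geqslant\tau_0\geqslant\tau_1\geqslant\cdots\geqslant0$. Take any $N$ from which on this sequence is constant. Since $\trdeg_kC_m=dm+\tau_m$, we have $\trdeg_{C_N}C_m=d(m-N)$ for all $m\geqslant N$. But $C_m$ is generated over $C_N$ by the $d(m-N)$ elements $a_i^{(j)}$ with $i\leqslant d$ and $N\leqslant j<m$. These elements are therefore algebraically independent over $C_N$. As $A_s=\bigcup_mC_m$, the lemma follows.
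\end{proof}

\begin{corollary}\label{cor:extend}
Let $N$ be as in Lemma~\ref{lem:core}, and put $b_i=a_i^{(N)}$ and $B=k\{b_1,\ldots,b_d\}$. Every homomorphism $g$ from $B$ to an algebraically closed field $\Omega$ extends to $A$.
\end{corollary}

\begin{proof}
By Hilbert's Nullstellensatz, $g|_k$ extends to a homomorphism $C_N\to\Omega$. Extend it to the polynomial ring $A_s$ by sending each variable $b_i^{(j)}$ to $g(b_i^{(j)})$, and restrict to $A$.
\end{proof}

\section{Geometric version}\label{sec:geom}

\begin{theorem}\label{th:geom}
Suppose that $R$ has sufficiently many points, and that $X\subset\mathbb{A}^n(R)$ is a variety defined over $k$ of dimension $d>0$. After renumbering the coordinates, the $\mathbb{Q}$-map
\[
\varphi(x_1,\ldots,x_n)=\bigl(x_1^{(N)},\ldots,x_d^{(N)}\bigr)
\]
satisfies $\varphi(X)=\mathbb{A}^d(R)$ for every sufficiently large $N$.
\end{theorem}

\begin{proof}
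Let $A=k\{a_1,\ldots,a_n\}$ be the coordinate ring of a $d$-dimensional component of $X$, numbered so that $a_1,\ldots,a_d$ is a differential transcendence basis. Take $N$, $b_i$ and $B$ as in Corollary~\ref{cor:extend}.

Let $r\in\mathbb{A}^d(R)$. The $b_i$ are differentially independent, so $b_i\mapsto r_i$ defines a differential $k$-homomorphism $g\colon B\to R$. By Corollary~\ref{cor:extend}, $\varepsilon\circ g$ extends to $\psi\colon A\to k_0$. The differentially finitely generated $R$-algebra $A\otimes_BR$ thus has the $R$-homomorphism $\psi\otimes\varepsilon$ to $k_0$. Hence it has a differential $R$-homomorphism to $R$. The composite $A\to A\otimes_BR\to R$ is differential and extends $g$, so it is a point of $X$ that $\varphi$ sends to $r$.
\end{proof}

Sections~\ref{ss:closed} and~\ref{ss:series} give the two main special cases.

\begin{corollary}
If $K$ is differentially closed, every variety of dimension $d>0$ in $\mathbb{A}^n(K)$ is sent onto $\mathbb{A}^d(K)$ by a $\mathbb{Q}$-map.
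\end{corollary}

\begin{corollary}
If $k$ is algebraically closed, every variety of dimension $d>0$ in $\mathbb{A}^n(k_\infty)$ defined over $k$ is sent onto $\mathbb{A}^d(k_\infty)$ by a $\mathbb{Q}$-map.
\end{corollary}

\section{Algebraic version}\label{sec:alg}

\begin{theorem}\label{th:alg}
Let $A$ be a differentially finitely generated domain over $k$ of differential transcendence degree $d>0$. Then $A$ has a differential transcendence basis $b_1,\ldots,b_d$ such that every prime differential ideal $\mathfrak{p}$ of $B=k\{b_1,\ldots,b_d\}$ equals $\mathfrak{q}\cap B$ for some prime differential ideal $\mathfrak{q}$ of $A$.
\end{theorem}

\begin{proof}
Take $b_i=a_i^{(N)}$ as in Corollary~\ref{cor:extend}. These $d$ elements are differentially independent, so they form a basis. Let $\Omega$ be an algebraically closed field containing $B/\mathfrak{p}$, and extend $B\to\Omega$ to $\psi\colon A\to\Omega$. As $\Omega[[t]]$ is a domain, $\mathfrak{q}=\Ker T_\psi$ is a prime differential ideal. An element $b\in B$ lies in $\mathfrak{q}$ if and only if $b^{(j)}\in\mathfrak{p}$ for all $j\geqslant0$, that is, if and only if $b\in\mathfrak{p}$.
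\end{proof}

\section{Applications to power series}\label{sec:series}

The applications in~\cite[Section~7]{pogudin} require the normalizing functions to be part of a coordinate system. For $n>d$ it suffices to add terms of order zero. Put
\begin{equation}\label{eq:change}
y_i=x_i^{(N)}+x_{i+1}\quad(i\leqslant d),\qquad y_{d+1}=x_1,\qquad y_i=x_i\quad(i>d+1).
\end{equation}
This change of variables is invertible over $\mathbb{Q}$, since $x_1=y_{d+1}$ and, recursively, $x_{i+1}=y_i-x_i^{(N)}$ for $i\leqslant d$.

\begin{lemma}\label{lem:change}
In the notation of Section~\ref{sec:core}, let $n>d$ and $c_i=a_i^{(N)}+a_{i+1}$ for $i\leqslant d$. For all large $N$, the ring $A_s$ is a polynomial ring over $C_N$ in the variables $c_i^{(j)}$, $j\geqslant0$. Moreover, $a_1,\ldots,a_n\in C_N$ and $C_N'\subset C_N[c_1,\ldots,c_d]$.
\end{lemma}

\begin{proof}
Take $N\geqslant1$ as in Lemma~\ref{lem:core} and so large that $Z'\subset C_N$. Then all $a_i$ lie in $C_N$, and $C_m'\subset C_{m+1}$ for $m\geqslant N$. Hence $c_i^{(j)}-a_i^{(N+j)}=a_{i+1}^{(j)}\in C_{N+j}$. The ring $C_{N+j+1}$ is a polynomial ring over $C_{N+j}$ in $a_1^{(N+j)},\ldots,a_d^{(N+j)}$, and so also in $c_1^{(j)},\ldots,c_d^{(j)}$. All the claims follow.
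\end{proof}

In particular, Corollary~\ref{cor:extend} and both theorems hold, with the same proofs, for $c_i$ in place of $b_i$.

\begin{proposition}\label{prop:series}
Let $I\subset\mathbb{C}\{x_1,\ldots,x_n\}$ be a prime differential ideal whose quotient $A$ has differential transcendence degree $d>0$. There is an invertible change of variables over $\mathbb{Q}$, with new variables $y_1,\ldots,y_n$, such that for all $f_1,\ldots,f_d\in\mathbb{C}[[t]]$ the ideal $I$ has a zero in $\mathbb{C}[[t]]^n$ with $y_i=f_i$ for $i\leqslant d$. If the $f_i$ converge near $0$, so does this zero.
\end{proposition}

\begin{proof}
If $n=d$, then $I=0$. Otherwise renumber the variables as in Section~\ref{sec:core} and use~\eqref{eq:change}. Fix a $\mathbb{C}$-homomorphism $\chi\colon C_N\to\mathbb{C}$, and extend it to $\psi\colon A_s\to\mathbb{C}$ by $c_i^{(j)}\mapsto f_i^{(j)}(0)$. Then $T_\psi(c_i)=f_i$, so $T_\psi(a)$ is the required zero.

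Let $w$ be a finite tuple of generators of $C_N$ that includes $a_1,\ldots,a_n$. By Lemma~\ref{lem:change}, $w'=G(w,c_1,\ldots,c_d)$ for a tuple $G$ of polynomials over $\mathbb{C}$. So $W=T_\psi(w)$ is the unique formal solution of
\[
W'=G\bigl(W,f_1(t),\ldots,f_d(t)\bigr),\qquad W(0)=\chi(w).
\]
If the $f_i$ converge, then $W$ converges by Cauchy's existence theorem.
\end{proof}

\begin{proposition}
Proposition~\ref{prop:series} also holds for prime differential ideals of $\mathbb{C}[t]\{x_1,\ldots,x_n\}$, where $t'=1$, with $\mathbb{C}[[t]]$ replaced by $\mathbb{C}[[t-\lambda]]$ and convergence understood near $\lambda$. The point $\lambda\in\mathbb{C}$ does not depend on the $f_i$.
\end{proposition}

\begin{proof}
Again we may assume $n>d$. Regard $t$ as one more generator $a_{n+1}$ of $A$ over $\mathbb{C}$. It is not in the differential transcendence basis, and~\eqref{eq:change} does not involve it. Repeat the previous proof, writing the Taylor series in a variable $\sigma$. Since $t'=1$, we have $T_\psi(t)=\lambda+\sigma$ with $\lambda=\chi(t)$. Now substitute $\sigma=t-\lambda$.
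\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{remark}
In Lemma~\ref{lem:core}, and so in Theorems~\ref{th:geom} and~\ref{th:alg}, one can take any $N\geqslant0$ exceeding the orders of all the $P_i$ in $x_1,\ldots,x_d$. Indeed, for such $N$ the computation~\eqref{eq:sep} gives $Z'\subset C_{N+1}$, so $C_m'\subset C_{m+1}$ for $m\geqslant N$. Suppose that $\tau_{m+1}<\tau_m$ for some $m\geqslant N$. Then $a_1^{(m)},\ldots,a_d^{(m)}$ are algebraically dependent over $C_m$. Differentiating a relation of least degree gives a nontrivial relation of degree one among $a_1^{(m+1)},\ldots,a_d^{(m+1)}$ over $C_{m+1}$, so $\tau_{m+2}<\tau_{m+1}$. Continuing in this way produces an infinite descent, which is impossible.

This bound is sharp: on the variety $x_2x_1^{(h)}=1$, the function $x_1^{(N)}$ omits the value $0$ for every $N\leqslant h$.
\end{remark}

\begin{remark}\label{rem:counter}
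If Definition~\ref{def:points} is imposed only on $k$-algebras, a surjective $\mathbb{Q}$-map need not exist. The argument below is in the spirit of Hilbert's treatment of the equation $z'=(y'')^2$ in~\cite{hilbert}.

Let $k$ be differentially closed, and let $R$ be the algebraic closure of $k(u,u',u'',\ldots)$, where $u$ is a differential indeterminate. The condition for $k$-algebras holds, because it holds for the subfield $k$ of $R$. Let $X\subset\mathbb{A}^2(R)$ be defined by $z'=(y')^2$. Every $y\in k$ extends to a point of $X$, so $\dim X=1$. We claim that $X\subset k^2$. It follows that every $\mathbb{Q}$-map sends $X$ into $k\neq R$.

The commuting $k$-derivations $\partial_j=\partial/\partial u^{(j)}$ extend uniquely to $R$. Each element of $R$ is killed by all but finitely many of them, and only the elements of $k$ are killed by all. Moreover, $\partial_{j+1}(v')-(\partial_{j+1}v)'=\partial_jv$ for all $v\in R$, since both sides are derivations and they agree on $k$ and on the $u^{(i)}$. Suppose that $(y,z)\in X\setminus k^2$, and let $j$ be maximal with $(\partial_jy,\partial_jz)\neq(0,0)$. Applying $\partial_{j+1}$ to $z'=(y')^2$ once, and then once more, gives
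\[
\partial_jz=2y'\,\partial_jy,\qquad 0=2(\partial_jy)^2 .
\]
Hence $\partial_jy=\partial_jz=0$, a contradiction.
\end{remark}

\end{document}
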